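\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Nm}{\mathsf N}
\newcommand{\tM}{\widetilde M}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

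\begin{document}

\title[The largest exception for the Steiner--Wiener index]{The largest exception in the inverse problem for the Steiner--Wiener index of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beker and Mrazovi\'c proved that, for even $k$, only finitely many positive integers fail to be the Steiner--Wiener $k$ index of a tree. They asked for estimates on the number and size of these exceptions. We prove that every exception is at most $k^{(1+o(1))k}$. This is best possible: when $k+1$ is prime, the number of exceptions is $k^{(1+o(1))k}$. For the upper bound we show that, once $n$ is even and at least $k^{2+o(1)}$, the trees on $n$ vertices realise an interval of integers which fills almost all of the range between the star and the path.
\end{abstract}

\maketitle

\section{Introduction}

The sum of the distances between all pairs of vertices of a connected graph is known as its Wiener index \cite{Wiener}. Li, Mao and Gutman \cite{LMG} extended this invariant from pairs to larger sets. For $S\subset V(G)$, let $d_G(S)$ be the least number of edges needed to connect the vertices of $S$ within $G$. The \emph{Steiner--Wiener $k$ index} is
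\[
 \SW_k(G)=\sum_{S\subset V(G),\ |S|=k}d_G(S).
\]
The inverse problem \cite{LMGinverse} asks which values this index takes. We consider it for trees, and write $\cT_k$ for the set of values of $\SW_k$ on finite trees.

Wagner \cite{Wagner} and Wang and Yu \cite{WangYu} proved that $\cT_2$ is cofinite. Bernert and Shaw \cite{BS} proved cofiniteness for every $k$ when all connected graphs are allowed. Beker and Mrazovi\'c \cite{BM} then settled the case of trees: $\cT_k$ is cofinite precisely for even $k$. They posed the problem of estimating
\[
 e(k)=|\N\setminus\cT_k|\qquad\text{and}\qquad N_0(k)=\max(\N\setminus\cT_k)
\]
for even $k\geq4$. Their arguments are effective, but no bound is stated in \cite{BM}, and we know of none elsewhere. Their construction uses finite differences supported on $2^k$ points. It therefore needs trees with exponentially many vertices, and such trees have index $\exp(\Omega(k^2))$.

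Our main result makes the cofiniteness theorem quantitative, with the optimal exponent.

\begin{theorem}\label{t:main}
Let $k\geq4$ be even.
\begin{enumerate}
\item As $k\to\infty$, we have $N_0(k)\leq k^{(1+o(1))k}$.
\item We have $e(k)\geq\binom{2k-1}{k}$. Moreover, there is an absolute constant $c>0$ such that, whenever $d\geq1$ and $k+d$ is prime,
\[
 e(k)\geq\Bigl(\frac{ck}{2^d+\log k}\Bigr)^k.
\]
\end{enumerate}
\end{theorem}

Since $e(k)\leq N_0(k)$, the two parts match when there is a prime just above $k$.

\begin{corollary}\label{c:sharp}
As $k\to\infty$ with $k+1$ prime,
\[
 \log e(k)\sim\log N_0(k)\sim k\log k.
\]
For every $\gamma>0$, the even $k$ with $\log e(k)\geq(1-\gamma)k\log k$ form a set of positive lower density.
\end{corollary}

Thus the maximal orders of $\log e(k)$ and $\log N_0(k)$ are both exactly $k\log k$. For a general even $k$ our two bounds on these logarithms differ by a factor of order $\log k$; see Section~\ref{s:further}.

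The upper bound comes from a statement about trees of a given order. By \cite[Theorem 3.3]{LMG}, the index of an $n$-vertex tree lies between those of the star and the path, namely
\[
 G_{n,k}=(n-1)\binom{n-1}{k-1}\qquad\text{and}\qquad H_{n,k}=(k-1)\binom{n+1}{k+1}.
\]

\begin{theorem}\label{t:interval}
Let $0<\eps\leq1/100$, and let $k$ be even and sufficiently large in terms of $\eps$. If $n\geq k^{2+20\eps}$ is even, then every integer in
\[
 \bigl[n^{-\eps/2}H_{n,k},\ (1-n^{-\eps/2})H_{n,k}\bigr]
\]
is the Steiner--Wiener $k$ index of a tree on $n$ vertices.
\end{theorem}

A result of this type was proved in \cite{BM} for fixed $k$ and $n\to\infty$. The exponent $2$ in Theorem~\ref{t:interval} cannot be lowered, by Lemma~\ref{l:congruence} with $d=1$.

\subsection*{Overview of the arguments.}
The main lower bound is a congruence obstruction. Modulo a prime $p$ just above $k$, the function $\binom xk$ is small and is supported on few residue classes. A tree with much fewer than $p^2$ vertices then has too few edges of the right kind to reach all residues.

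For the upper bound we attach many short caterpillars to one root. This reduces the problem to writing an integer as $\sum_{x\leq\ell}c_xf(x)$, where $f$ is a polynomial of degree $k-1$ and the integers $c_x$ must be close to prescribed real numbers. By the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, it is enough to show that the lattice $\Z^\ell/\Z f$ has no sublattice of very small determinant.

Suppose it has one. Its translates span a space of dimension $O(k^2)$, so its elements satisfy a linear recurrence. Dobrowolski's theorem \cite{Dobrowolski} shows that the characteristic roots are roots of unity. We bound their multiplicities by playing analytic upper bounds against integrality. A second-order difference equation for $f$ reduces the multiplicities further, until only the $p$th roots of unity for primes $p$ near $k$ are left. A small change of norm disposes of these.

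The edge formula and the use of caterpillars are taken from \cite{BM}. The passage from near-integrality to a recurrence follows an idea of Pisot \cite{Pisot}, and Konyagin \cite{Konyagin} used Dobrowolski's theorem in a related way. Integer polynomials of small height which vanish to high order at $1$ were studied in \cite{BV,BoM}; that they are forced to vanish at other roots of unity is exploited in \cite{BoM}, and lies behind Section~\ref{s:cyclotomic}. Our treatment of sublattices is a form of the slope formalism of Stuhler \cite{Stuhler} and Grayson \cite{Grayson}, and the Gaussian argument in Section~\ref{s:rounding} goes back to Banaszczyk \cite{Banaszczyk}.

\subsection*{Organisation of the paper.}
Section~\ref{s:prelim} gathers facts about trees, lattices and cyclotomic fields. Section~\ref{s:lower} proves the lower bounds. Section~\ref{s:upper} derives the upper bound from a rounding statement, and Section~\ref{s:rounding} reduces that statement to the absence of dense sublattices. This is established in Sections~\ref{s:cyclotomic} and~\ref{s:elimination}. We end with open problems in Section~\ref{s:further}.

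\subsection*{Notation.}
We write $\varphi$ and $\Lambda$ for the functions of Euler and von Mangoldt, and $\Phi_q$ for the $q$th cyclotomic polynomial. The letter $p$ denotes a prime, and $1$ is not counted as a prime power. The shift operator is $(\tau u)(x)=u(x+1)$, and $\Delta=\tau-1$, $\nabla=1-\tau^{-1}$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector, or the distance to $0$ in $\R/\Z$. Intervals of indices consist of integers. The standard estimates for primes that we use, including the Brun--Titchmarsh inequality and the sieve bound for prime pairs, can be found in \cite[Chapters 2 and 3]{MV}.

\section{Preliminaries}\label{s:prelim}

Let $T$ be a rooted tree on $n$ vertices, and let $s_v$ be the number of descendants of $v$, including $v$. The edge above $v$ is needed to connect a set exactly when the set has vertices on both sides of it. Hence, as in \cite{BM},
\begin{equation}\label{eq:sw}
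 \SW_k(T)=(n-1)\binom nk-\sum_v\Bigl(\binom{s_v}k+\binom{n-s_v}k\Bigr)=G_{n,k}+\sum_vF(s_v),
\end{equation}
where the sums exclude the root and
\[
 F(x)=\binom{n-1}k-\binom xk-\binom{n-x}k.
\]
On $[1,n-1]$ the function $F$ is concave and symmetric, and it vanishes at both ends. The path gives $H_{n,k}=G_{n,k}+\sum_{x=1}^{n-1}F(x)$.

We turn to lattices. The determinant of a lattice is its covolume in its own span, and $\det\{0\}=1$. A \emph{contraction} is a linear map of norm at most $1$ between Euclidean spaces.

\begin{definition}
Let $t>0$. A lattice $M$ is \emph{$t$-dense} if $\det\psi(M)\leq t^{-\rk\psi(M)}$ for every contraction $\psi$ on its span for which $\psi(M)$ is discrete.
\end{definition}

\begin{lemma}\label{l:dense}
A lattice with a sublattice $M$ satisfying $\det M<t^{-\rk M}$ has a non-zero $t$-dense sublattice. The property of being $t$-dense passes to discrete images under contractions, to overlattices of finite index, and to sums of sublattices of a given lattice.
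\end{lemma}

\begin{proof}
Take $M$ of least rank with $\det M<t^{-\rk M}$. If $\psi(M)$ is discrete and non-zero, then $M_0=M\cap\ker\psi$ has smaller rank, so $\det\psi(M)\leq\det M/\det M_0\leq t^{-\rk\psi(M)}$.

The claims about images and overlattices are immediate. For sums, suppose that $N_1,N_2$ are $t$-dense and $N_1+N_2$ is discrete. If $\pi$ is the orthogonal projection killing $N_1$, then $\det(N_1+N_2)\leq\det N_1\cdot\det\pi(N_2)\leq t^{-\rk(N_1+N_2)}$. Apply this to the images of the two summands under a contraction.
\end{proof}

Let $\zeta$ be a root of unity of order $q$. We embed $\Q(\zeta)$ in $\C^{\varphi(q)}$ by listing all conjugates, and write $\Nm(\alpha)$ for the geometric mean of the absolute values of the conjugates of $\alpha$. Recall that $\Phi_q'(\zeta)$ divides $q$ and generates the different of $\Z[\zeta]$.

\begin{lemma}\label{l:ideal}
Let $\mu\geq1$ and $0\neq\alpha\in\Z[\zeta]$. If $A$ is a non-zero subgroup of $\Q(\zeta)$ with $\alpha\Phi_q'(\zeta)^\mu A\subset\Z[\zeta]$, then
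\[
 (\det A)^{1/\rk A}\geq q^{1/2-\mu}/\Nm(\alpha).
\]
\end{lemma}

\begin{proof}
The fractional ideal $\mathfrak a=\alpha^{-1}\Phi_q'(\zeta)^{-\mu}\Z[\zeta]$ contains $A$ and satisfies
\[
 (\det\mathfrak a)^{1/\varphi(q)}=\Nm(\Phi_q'(\zeta))^{1/2-\mu}/\Nm(\alpha)\geq q^{1/2-\mu}/\Nm(\alpha).
\]
If $\det A<t^{-\rk A}$, then $\mathfrak a$ has a non-zero $t$-dense sublattice $M$. Multiplication by $\zeta$ is an isometry, so $\sum_j\zeta^jM$ is $t$-dense. It has finite index in $\mathfrak a$, whence $\det\mathfrak a\leq t^{-\varphi(q)}$. Now let $t$ increase to $(\det A)^{-1/\rk A}$.
\end{proof}

For $d>1$ the resultant of $\Phi_q$ and $\Phi_{qd}$ has absolute value $e^{\Lambda(d)\varphi(q)}$, and the resultant of $\Phi_q$ and $\Phi_{q'}$ is $\pm1$ if neither index divides the other \cite{Apostol}. So for a finitely supported sequence $\rho=(\rho_q)$ of non-negative integers,
\begin{equation}\label{eq:gamma}
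 \gamma_q(\rho):=\log\Nm\Bigl(\prod_{q'\neq q}\Phi_{q'}(\zeta)^{\rho_{q'}}\Bigr)
 =\sum_{d\geq1}\Lambda(d)\rho_{qd}+\sum_{d\mid q}\Lambda(d)\frac{\varphi(q/d)}{\varphi(q)}\rho_{q/d}.
\end{equation}

For a real polynomial $\chi$ with $\chi(0)\neq0$, let $W(\chi)$ be the space of real sequences on $\Z$ annihilated by $\chi(\tau)$. Each of them is a sum of \emph{components} $R_\zeta(x)\zeta^x$, where $\zeta$ runs over the roots of $\chi$ and $R_\zeta$ is a polynomial. Write $\chi_\zeta$ for the first non-zero Taylor coefficient of $\chi$ at $\zeta$. Suppose that $\zeta$ has multiplicity $\mu$ in $\chi$, and that $a$ is the coefficient of $\binom x{\mu-1}\zeta^x$ in $u\in W(\chi)$. Applying $\chi(z)/(z-\zeta)$ at $z=\tau$ to $u$ gives $\chi_\zeta\zeta^{\mu-1}a\zeta^x$. Consequently,
\begin{equation}\label{eq:integral}
 \chi_\zeta\,a\in\Z[\zeta]\quad\text{if $u$ is integer-valued and $\chi$ is a product of cyclotomic polynomials.}
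\end{equation}

\section{Proof of Theorem~\ref{t:main}: the lower bounds}\label{s:lower}

Both $G_{n,k}$ and $H_{n,k}$ increase with $n$, and
\[
 G_{2k,k}-H_{2k-1,k}=\frac{3k-1}{k+1}\binom{2k-1}k.
\]
The integers strictly between these two numbers are exceptions, so $e(k)\geq\binom{2k-1}k$. The other bound rests on the following lemma.

\begin{lemma}\label{l:congruence}
Let $p=k+d$ be prime, with $1\leq d\leq p/4$. Suppose that the residue of $n$ modulo $p$ lies in $[p/4,p/2]$. Then the index of any $n$-vertex tree is congruent modulo $p$ to an integer of absolute value at most $2^{d+3}n/p$.
\end{lemma}

\begin{proof}
Root the tree. We first show that, for $1\leq r\leq p$, at most $2n/r$ vertices satisfy $s_v\equiv r\pmod p$. Mark these vertices; they form a forest under the ancestor relation. Assign each vertex of the tree to its nearest marked ancestor, if there is one. A leaf of the forest receives at least $r$ vertices, and a vertex with exactly one child in the forest receives at least $p$. There are thus at most $n/r$ marked vertices of these two kinds. The other marked vertices are no more numerous than the leaves of the forest, which proves the claim.

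Modulo $p$, we have $\binom sk\equiv\pm\binom{d-1}j$ if $s\equiv-1-j$ with $0\leq j<d$, and $\binom sk\equiv0$ otherwise. In particular $\binom nk\equiv0$. For each $j$, the terms of \eqref{eq:sw} which survive have $s_v\equiv p-1-j$ or $s_v\equiv n+1+j$. Both classes have a representative in $[p/4,p]$, so each accounts for at most $8n/p$ vertices. The lemma follows from $\sum_j\binom{d-1}j=2^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Put $p=k+d$ and $Y=p/(1000(2^d+\log k))$. We show that $e(k)\geq(Y/2)^k$. We may assume that $Y>2$, so that $p>2000$ and $d\leq p/4$. Choose $n_0\in[pY,2pY]$ with $n_0\equiv(p-1)/2\pmod p$, and let $X=\binom{n_0}k$.

Suppose that an $n$-vertex tree $T$ has $\SW_k(T)\in(X,2X]$. Since $(k-1)\binom nk\leq\SW_k(T)\leq n\binom nk$, we have $n<n_0$ and $(n_0/n)^k\leq X/\binom nk\leq n_0$. Hence
\[
 n_0-n\leq\frac{n_0\log n_0}k\leq16Y\log k\leq\frac p5.
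\]
By Lemma~\ref{l:congruence}, $\SW_k(T)$ is congruent modulo $p$ to an integer of absolute value at most $2^{d+4}Y\leq p/8$. As $X\geq2p$, at least half of the integers in $(X,2X]$ are exceptions. Finally, $X\geq Y^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sharp}, given Theorem~\ref{t:main}]
The first assertion is the case $d=1$. For the second, let $R(k)$ count the primes in $(k,k+\gamma\log X]$, where $X$ is large and $k\in(X,2X]$ is even. The prime number theorem gives $\sum_kR(k)\gg_\gamma X$. There are $\ll(j/\varphi(j))X/\log^2X$ pairs of primes below $3X$ with difference $j$, which gives $\sum_kR(k)^2\ll_\gamma X$. By the Cauchy--Schwarz inequality, $R(k)>0$ for $\gg_\gamma X$ values of $k$. For these, $\log e(k)\geq(1-\gamma\log2-o(1))k\log k$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}: the upper bound}\label{s:upper}

From here to the end of Section~\ref{s:elimination}, the numbers $\eps,k,n$ are as in Theorem~\ref{t:interval}. In particular $k\leq n^{1/2-4\eps}$. Implied constants may depend on $\eps$, and $o(1)$ denotes a quantity tending to zero as $k\to\infty$, uniformly in $n$. Put
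\[
 \ell=\lfloor n^{1-3\eps}\rfloor,\qquad h=k-1,\qquad m=n-h.
\]
Both $h$ and $m$ are odd, and
\[
 f(x):=F(x)-F(x+1)=\binom xh+\binom{x-m}h.
\]
We regard $f$ also as a vector in $\R^\ell$. The main work is to prove the following.

\begin{proposition}\label{p:round}
Let $y\in\R^\ell$ satisfy $\langle y,f\rangle\in\Z$. Then there is $c\in\Z^\ell$ with $\langle c,f\rangle=\langle y,f\rangle$ and $|c_x-y_x|\leq n^{2\eps}$ for all $x$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:interval} assuming Proposition~\ref{p:round}]
Given $s\geq2$ and $A\subset[2,s-1]$, there is a rooted caterpillar on $s$ vertices whose non-leaf vertices have subtree sizes $A\cup\{s\}$: arrange these vertices along a path and make up the differences with leaves.

Let $B=\lceil3n^{2\eps}\rceil$ and $n'=n-1-2B(\ell+2)$, so that $n-n'\ll n^{1-\eps}$. Join a new root to the roots of $2B$ such caterpillars on $\ell+2$ vertices and one on $n'$ vertices. Put
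\[
 \Sigma=\sum_{x=2}^{\ell+1}F(x),\qquad X=G_{n,k}+2BF(\ell+2)+F(n')+B\Sigma.
\]
By \eqref{eq:sw}, the resulting trees realise every number
\begin{equation}\label{eq:realised}
 X+\sum_{x=2}^{a}F(x)+\sum_{x=2}^{\ell+1}b_xF(x),\qquad 1\leq a<n',\quad b_x\in\Z,\quad|b_x|\leq B.
\end{equation}

We claim that the last sum can equal any integer $R\in[0,\Sigma]$. Take $y_x=(x-\ell-1)R/\Sigma$. Partial summation and $F(1)=0$ give $\langle y,f\rangle=R$. Let $c$ be supplied by Proposition~\ref{p:round}, put $c_{\ell+1}=0$, and set $b_x=c_x-c_{x-1}$. Then $\sum_xb_xF(x)=R$ and $|b_x|\leq1+2n^{2\eps}\leq B$.

By concavity, $\Sigma\geq\frac{\ell^2}{2n}F(n/2)\geq F(n/2)=\max_{[1,n-1]}F$. So the numbers \eqref{eq:realised} include every integer from $X$ to $X+\sum_{x=2}^{n'-1}F(x)$. Since $0\leq F\leq\binom nk$ on $[1,n-1]$ and $G_{n,k}\leq k\binom nk$, the first endpoint is $O(n^{1-\eps}\binom nk)$, and the second is at least $H_{n,k}-O(n^{1-\eps}\binom nk)$. It remains to note that $H_{n,k}\geq\frac n3\binom nk$.
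\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Let $n_0$ be the least even integer which is at least $k^{2+20\eps}$. For even $n\geq n_0$, all integers in $[H_{n,k}/4,3H_{n,k}/4]$ belong to $\cT_k$, and $H_{n+2,k}\leq2H_{n,k}$. These intervals overlap, so
\[
 N_0(k)\leq H_{n_0,k}\leq k\Bigl(\frac{e(n_0+1)}{k+1}\Bigr)^{k+1}\leq k^{(1+21\eps)k}
\]
for large $k$. As $\eps$ is arbitrary, this proves the result.
\end{proof}

We record the properties of $f$ that will be needed. Let
\begin{align*}
 f^*(x)&=\binom xh-\binom{x-m}h,\\
 \cD&=(x+1-h)(x-m+1-h)\Delta-x(x-m)\nabla+h(h-1).
\end{align*}
The operator $\cD$ is a special case of the difference operator of the Hahn polynomials.

\begin{lemma}\label{l:f}
The following hold.
\begin{enumerate}
\item $\Delta^{h-1}f=2x-m$ and $\Delta^{h-1}f^*=m$. In particular $f(1),\dots,f(\ell)$ have no common factor.
\item If $0\leq j\leq h/2$ and $1\leq x\leq\ell$, then $1/2\leq\Delta^jf(x+1)/\Delta^jf(x)\leq1-1/n$.
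\item $\cD f=\cD f^*=0$. Up to terms of lower degree, $\cD$ maps $x^j$ to $(j-h)(j-h+1)x^j$, and maps $x^j\zeta^x$ to $\zeta^{-1}(\zeta-1)^2x^{j+2}\zeta^x$ when $\zeta\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulae in (1) are clear, and any common factor divides both $2$ and $2-m$. For (2), write
\[
 \Delta^jf(x)=\binom x{h-j}+(-1)^{h-j}\binom{n-1-j-x}{h-j}.
\]
The first term is at most $(2n^{-3\eps})^{h/2}\leq n^{-3}$ times the second in absolute value. The ratio in question is therefore $1-(h-j)/(n-1-j-x)+O(n^{-3})$.

The identities $(x+1-h)\Delta\binom xh=h\binom xh=x\nabla\binom xh$ and their translates by $m$ show that $\cD$ kills $\binom xh$ and $\binom{x-m}h$. The leading terms in (3) can be read off from
\[
 \cD=x(x-m)(\tau-2+\tau^{-1})+(1-h)(2x-m+1-h)\Delta+h(h-1).\qedhere
\]
\end{proof}

\section{Rounding in a lattice}\label{s:rounding}

We fix the further parameters
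\[
 t=n^\eps,\qquad\lambda=\tfrac12\log n,\qquad K=k\sqrt{\log k},\qquad E=\frac\ell{K\log^4k},
\]
which satisfy
\begin{equation}\label{eq:params}
 \log K\leq(1-7\eps)\lambda,\qquad E\geq e^\lambda,\qquad E/K\geq n^{4\eps}.
\end{equation}
From now on, \emph{dense} means $t$-dense. We use the intervals
\[
 J_1=[\ell/5,2\ell/5]\ \subset\ J_2=[\ell/5,\ell/2]\ \subset\ J=[\ell/10,9\ell/10].
\]
To separate the components of a sequence we need bounded polynomials with prescribed zeros.

\begin{lemma}\label{l:filter}
Let $\rho=(\rho_q)$ be non-negative integers, supported on $q\leq K$, with $q\rho_q\leq4K$. There is a real polynomial $\Gamma$ of degree at most $\ell/10$, bounded by $1$ on the unit circle, with the following properties.
\begin{enumerate}
\item At each root of unity $\zeta$ of order $q\leq K$, it vanishes to order exactly $\rho_q$, and $|\Gamma_\zeta|\geq\frac12(qE)^{\rho_q}$.
\item If $K<q\leq k^3$, then the product of $|\Gamma(\zeta)|$ over all $\zeta$ of order $q$ is at least $2^{-\varphi(q)}$.
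\end{enumerate}
\end{lemma}

We call $\Gamma$ the \emph{filter} for $\rho$. By Parseval's identity, $\Gamma(\tau)$ is a contraction from $\R^{J_2}$ to $\R^{J_1}$.

\begin{proof}
For $1\leq i\leq4K$, let $Z_i$ be the set of points of $\Q/\Z$ whose order $q$ has $\rho_q\geq i$, and put $L_i=\lfloor\ell/(i\log^2k)\rfloor$. The orders occurring in $Z_i$ are at most $4K/i$, so $|Z_i|\leq n$. By \eqref{eq:params},
\begin{equation}\label{eq:separated}
 L_i\|\omega-\omega'\|\geq n^{4\eps}\qquad\text{if $\omega'\in Z_i$, and $\omega\neq\omega'$ has order at most $K$.}
\end{equation}
We construct one factor of $\Gamma$ for each $i$, and drop the index for the moment.

Fix a non-zero smooth function $w\geq0$ supported in $[0,1]$. Give sequences the inner product with weights $w(x/L)$, normalised so that the characters $\be_\omega(x)=e^{2\pi i\omega x}$ are unit vectors. Poisson summation gives $\langle\be_\omega,\be_{\omega'}\rangle\ll(1+L\|\omega-\omega'\|)^{-1/\eps}$. By \eqref{eq:separated}, the Gram matrix of $(\be_{\omega'})_{\omega'\in Z}$ has all eigenvalues at least $1/2$. So the orthogonal projection $\Pi$ onto the span of these vectors satisfies
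\begin{equation}\label{eq:bessel}
 \|\Pi v\|^2\leq2\sum_{\omega'\in Z}|\langle v,\be_{\omega'}\rangle|^2.
\end{equation}
The function $1-\|\Pi\be_\omega\|^2$ is an even trigonometric polynomial of degree at most $L$. It takes values in $[0,1]$ and vanishes on $Z$. By the Fej\'er--Riesz theorem it equals $|g(e^{2\pi i\omega})|^2$ for a real polynomial $g$ of degree at most $L$. If $Z$ is empty we take $g=1$.

Let $\omega_0$ be a point of $Z$ nearest to $\omega$, and put $s=L\|\omega-\omega_0\|$. By \eqref{eq:separated} and \eqref{eq:bessel}, there is a constant $s_0$ such that $\|\Pi\be_\omega\|^2\leq1/2$ for $s\geq s_0$. For $0<s<s_0$, consider $v=\be_\omega-\langle\be_\omega,\be_{\omega_0}\rangle\be_{\omega_0}$. We have $\|v\|\asymp s$, and $v(x)=s\,\be_{\omega_0}(x)u(x/L)$ for a smooth function $u$ whose derivatives on $[0,1]$ are bounded uniformly in $s$. Thus $\langle v,\be_{\omega'}\rangle\ll sn^{-4}$ for all $\omega'\in Z$, and
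\[
 |g(e^{2\pi i\omega})|^2=\|v\|^2-\|\Pi v\|^2\gg s^2.
\]
It follows that $|g'|\gg L$ at the points corresponding to $Z$. Using \eqref{eq:bessel} again for $s\geq s_0$, we also get, for all $\omega\notin Z$,
\begin{equation}\label{eq:kappa}
 \log|g(e^{2\pi i\omega})|\geq-\sum_{\omega'\in Z}\kappa(L\|\omega-\omega'\|),\qquad\kappa(s)=\log^+(1/s)+C(1+s)^{-1/\eps},
\end{equation}
where $C$ is a constant. The function $\kappa$ is decreasing and integrable.

Now take $\Gamma=\prod_ig_i$, of degree at most $\sum_iL_i\leq\ell/10$. At a root of unity of order $q\leq K$, the factors with $i\leq\rho_q$ have simple zeros, with derivatives of size $\gg L_i\gg qE\log^2k$. By \eqref{eq:separated} and \eqref{eq:kappa}, the product of the other factors has absolute value $1-O(n^{-2})$. This proves (1).

For (2), fix $q>K$ and $q'\leq4K/i$. The differences between points of orders $q$ and $q'$ are non-zero multiples of $1/\operatorname{lcm}(q,q')$, and each occurs at most $\gcd(q,q')$ times. So these pairs contribute $O(qq'/L_i)$ when \eqref{eq:kappa} is summed over all $\omega$ of order $q$. The total over $q'$ and $i$ is $O(qK^2\log^3k/\ell)=o(\varphi(q))$.
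\end{proof}

Put $\nu_q=\lceil k/\varphi(q)\rceil$ for $q\leq K$ and $\nu_q=0$ for $q>K$, and let $\Psi=\prod_q\Phi_q^{\nu_q}$. Then $\nu_1=k$ and $q\nu_q\leq2K$.

We now modify the Euclidean norm so as to penalise the $p$th roots of unity for $p$ near $k$. For each prime $p\in(k/2,K]$, let $\Gamma^{(p)}$ be the filter for $\nu$ with $\nu_p$ replaced by $0$. Choose an interval $I_p\subset J_1$ whose length is a multiple of $p$ and at least $\ell/10$. For $v\in\R^\ell$, define
\begin{equation}\label{eq:star}
 \|v\|_*^2=\|v\|^2+\sum_{k/2<p\leq K}\frac1{p(1+|p-k|)}\sum_{\substack{\zeta^p=1\\\zeta\neq1}}
 \Bigl|\sum_{x\in I_p}\zeta^{-x}\bigl(\Gamma^{(p)}(\tau)v\bigr)(x)\Bigr|^2.
\end{equation}
If $v$ is a standard basis vector $1_x$, the innermost sum is, up to a phase, a block of the Fourier series of a function bounded by $1$. It is therefore $O(\log\ell)$, and so
\begin{equation}\label{eq:diagonal}
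 \|1_x\|_*^2\ll\lambda^3.
\end{equation}
Let $\cL$ be the image of $\Z^\ell$ in $\R^\ell/\R f$, with the quotient of the norm $\|\cdot\|_*$.

\begin{proposition}\label{p:nodense}
The lattice $\cL$ has no non-zero dense sublattice.
\end{proposition}

To deduce Proposition~\ref{p:round} we use the reverse Minkowski theorem \cite{RS}, in the following form.

\begin{theorem}[Regev and Stephens-Davidowitz]\label{t:RS}
There is an absolute constant $C$ such that, if every sublattice of a lattice $L$ of rank $d$ has determinant at least $1$, then $\sum_{v\in L}\exp(-\pi s^2\|v\|^2)\leq3/2$ for $s\geq C\log(2d)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p:round} assuming Proposition~\ref{p:nodense}]
By Lemma~\ref{l:f}(1), we may subtract an integer vector from $y$ and assume that $y\in f^\perp$. The dual of $\cL$ is $\cL^*=\Z^\ell\cap f^\perp$; write $|\cdot|$ for the dual norm on $f^\perp$. By Lemma~\ref{l:dense}, Theorem~\ref{t:RS} applies to $t\cL$. Hence $\sum_{v\in\cL}\exp(-\pi s^2\|v\|_*^2)\leq3/2$ for some $s\asymp t\lambda$. By Poisson summation, the function
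\[
 z\mapsto\sum_{c\in\cL^*}\exp(-\pi|c-z|^2/s^2)
\]
varies by a factor of at most $3$ on $f^\perp$.

Choose $c\in\cL^*$ at random, with probability proportional to $\exp(-\pi|c-y|^2/s^2)$. Completing the square gives
\[
 \mathbb E\exp(2\pi\langle c-y,v\rangle)\leq3\exp(\pi s^2\|v\|_*^2)\qquad(v\in\R^\ell).
\]
By \eqref{eq:diagonal}, the right-hand side is at most $4$ for each of the $2\ell$ vectors $v=\pm1_x/(s\lambda^2)$. Summing over them, we find $c$ with $|c_x-y_x|\leq s\lambda^2\log(8\ell)\leq n^{2\eps}$ for all $x$.
\end{proof}

\section{Dense sublattices are cyclotomic}\label{s:cyclotomic}

In this section and the next, $M$ is a dense sublattice of $\cL$, and $\tM\subset\Z^\ell$ is its preimage. A linear map on the span of $\tM$ which kills $f$ and does not increase $\|\cdot\|_*$ induces a contraction on the span of $M$. Since $\|\cdot\|\leq\|\cdot\|_*$, it is enough that it does not increase the Euclidean norm.

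We begin with an estimate for the quantity \eqref{eq:gamma}. Suppose that $\rho$ is supported on $\mathcal A\subset[1,K]$ and satisfies $\rho_q\leq U/\varphi(q)+C$ there, where $C=O(1)$. Then for $q\leq k^3$,
\begin{equation}\label{eq:gain}
 \gamma_q(\rho)\leq\frac U{\varphi(q)}\bigl(\log\max(K,q)+O(1)\bigr)+C\sum_{d:\,qd\in\mathcal A}\Lambda(d)+O(\log\log k).
\end{equation}
This follows from $\varphi(ab)\geq\varphi(a)\varphi(b)$ and the standard estimates
\[
 \sum_{d\leq y}\frac{\Lambda(d)}{\varphi(d)}=\log y+O(1),\qquad\sum_{d\mid q}\Lambda(d)=\log q,\qquad\sum_{d\mid q}\frac{\Lambda(d)}{\varphi(d)}\ll\log\log3q.
\]

\begin{proposition}\label{p:cyclotomic}
Every $P\in\tM$ agrees on $J$ with an integer sequence in $W(\Psi)$.
\end{proposition}

\begin{proof}
Let $V$ be the space of polynomials of degree less than $k$. Let $I\subset[1,\ell]$ be an interval of length at least $k$. Let $W\subset\R^I$ be spanned by $V$ and any collection of restrictions $(\tau^jP)|_I$, where $j$ runs over a set of shifts with $I+j\subset[1,\ell]$ and $P$ runs over $\tM$. Each map $P\mapsto(\tau^jP)|_I$ induces a contraction from $M$ to the image of $\Z^I$ in $\R^I/V$. By Lemma~\ref{l:dense}, the image of $W\cap\Z^I$ in $\R^I/V$ is dense. Hadamard's inequality gives $\det(V\cap\Z^I)\leq\ell^{k^2/2}$, so
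\begin{equation}\label{eq:rank}
 1\leq\det(W\cap\Z^I)\leq t^{k-\dim W}\ell^{k^2/2}.
\end{equation}
In particular $\dim W\leq r:=\lfloor k^2/\eps\rfloor$. Note that $r=o(\ell)$.

Take $I=[1,r+1]$ and all admissible shifts. A non-zero rational vector orthogonal to $W$ gives a linear recurrence of order at most $r$ which is satisfied by $V$ and by all $P\in\tM$. Hence each $P$ agrees on $[r+1,\ell-r]\supset J$ with a solution of this recurrence on $\Z$. Let $\chi_1\in\Z[z]$ be the primitive minimal polynomial of these solutions together with $V$. Then $\chi_1(0)\neq0$ and $\deg\chi_1\leq r$. The shifts of the solutions by $0\leq j<r$, together with $V$, span $W(\chi_1)$. So the preceding paragraph applies with $I=J_2$ and $W=W(\chi_1)$.

The lattice $W(\chi_1)\cap\Z^{J_2}$ has the same determinant as its orthogonal lattice. By Gauss's lemma, the latter has the basis $z^i\chi_1(z)$, $0\leq i<|J_2|-\deg\chi_1$. Each Gram--Schmidt vector of this basis is $\chi_1$ times a monic polynomial, and so has length at least the Mahler measure $\mathrm M(\chi_1)$. Thus \eqref{eq:rank} gives
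\[
 \log\mathrm M(\chi_1)\ll k^2\log\ell/\ell\leq n^{-\eps}.
\]
By Dobrowolski's theorem \cite{Dobrowolski}, an irreducible integer polynomial of degree at most $r$ which is not cyclotomic or $\pm z$ has $\log\mathrm M\gg(\log r)^{-3}$. So, up to sign, $\chi_1$ is a product of polynomials $\Phi_q$, necessarily with $q\leq k^3$. In particular the extended sequences are integer-valued.

It remains to prove that $\chi_2=\chi_1/\gcd(\chi_1,\Psi)$ is constant. Let $\Gamma=\Psi R$ be the filter for $\nu$. It kills $V$, so $\Gamma(\tau)$ maps $W(\chi_1)\cap\Z^{J_2}$ to a dense lattice in $\R^{J_1}$. Now $\Psi(\tau)$ maps $W(\chi_1)\cap\Z^{J_2}$ to a lattice of integer vectors spanning $W(\chi_2)$, whose determinant is at least $1$. Also, $R(\tau)$ acts on $W(\chi_2)$ with determinant $\prod_{\chi_2(\zeta)=0}R(\zeta)$, the roots being counted with multiplicity. It therefore suffices to show that
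\begin{equation}\label{eq:R}
 \frac1{\varphi(q)}\sum_{\zeta\text{ of order }q}\log|R(\zeta)|>-\log t\qquad(q\leq k^3),
\end{equation}
for then the image lattice would violate density unless $\chi_2$ is constant.

We have $R(\zeta)=\Gamma_\zeta/\Psi_\zeta$ and $\log\Nm(\Psi_\zeta)\leq\nu_q\log q+\gamma_q(\nu)$. By Lemma~\ref{l:filter}, the left-hand side of \eqref{eq:R} is at least $\nu_q\lambda-\gamma_q(\nu)-\log2$. For $q\leq K$, we have $K/q\leq\nu_q\sqrt{\log k}$, so \eqref{eq:gain} gives
\[
 \gamma_q(\nu)\leq\frac k{\varphi(q)}(\log K+O(1))+O(K/q+\log\log k)\leq\nu_q(1-\eps)\lambda.
\]
For $K<q\leq k^3$, we have $k/\varphi(q)=o(1)$, so \eqref{eq:gain} gives $\gamma_q(\nu)=o(\lambda)$. In both cases \eqref{eq:R} holds.
\end{proof}

\section{Proof of Proposition~\ref{p:nodense}}\label{s:elimination}

Until the last paragraph of this section, all our maps depend only on the values of a vector on $J$. We may therefore identify $P\in\tM$ with its extension to $\Z$. Its polynomial component has degree at most $h$, so we can write uniquely
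\[
 P=\theta f+\theta^*f^*+\eta,
\]
where $\theta,\theta^*\in\Q$ and the polynomial component of $\eta$ has degree at most $h-2$. All of these depend linearly on $P$, and we extend them to the real span of $\tM$.

Let $\chi=\prod_q\Phi_q^{\mu_q}$ be the minimal polynomial annihilating all the sequences $\eta$, and let $\cS=\{q:\mu_q>0\}$. Thus $\mu_q\leq\nu_q$ and $\mu_1\leq h-1$. We shall prove that $\cS$ is empty, $\theta^*=0$ and $\theta\in\Z$. We repeatedly use the rank one case of density: a linear functional which kills $f$, has norm at most $1$, and maps $\tM$ into $\delta\Z$ with $\delta>1/t$ must vanish on $\tM$.

For $\zeta$ of order $q\in\cS$, let $a_\zeta(P)$ be the coefficient of $\binom x{\mu_q-1}\zeta^x$ in $\eta$. As $\zeta$ varies, these numbers are the conjugates of a single element of $\Q(\zeta)$. Put
\[
 A_q=a_\zeta(\tM)\neq\{0\},\qquad\pi_q=\prod_{q'\neq q}\Phi_{q'}(\zeta)^{\mu_{q'}},
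\]
so that $\log\Nm(\pi_q)=\gamma_q(\mu)$. Say that a non-zero $\alpha\in\Z[\zeta]$ \emph{clears} $q$ if $\alpha\Phi_q'(\zeta)^{\mu_q}A_q\subset\Z[\zeta]$. Applying \eqref{eq:integral} to $P$, we see that
\begin{equation}\label{eq:clear1}
 (\zeta-1)^{k-\mu_1}\pi_q\text{ clears }q\qquad(1<q\in\cS).
\end{equation}

\begin{lemma}\label{l:basic}
Let $1<q\in\cS$. Then
\begin{equation}\label{eq:detA}
 (\det A_q)^{-1/\rk A_q}\geq\tfrac17\,t\sqrt\ell\,(qe^\lambda)^{\mu_q-1}.
\end{equation}
Consequently, if $\alpha$ clears $q$, then $\log\Nm(\alpha)\geq(\mu_q-\frac12)\lambda$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the filter for $\nu$ with $\nu_q$ replaced by $\mu_q-1$. It kills $f$, and
\[
 (\Gamma(\tau)P)(x)=\sum_{\zeta\text{ of order }q}\Gamma_\zeta\zeta^{\mu_q-1}a_\zeta(P)\zeta^x.
\]
The squared norm of this periodic sequence on $J_1$ is at least $\frac\ell{10}\sum_\zeta|\Gamma_\zeta a_\zeta|^2$. Hence $P\mapsto\frac17\sqrt\ell(qe^\lambda)^{\mu_q-1}(a_\zeta)_\zeta$ is a contraction, which gives \eqref{eq:detA}. The second assertion follows from Lemma~\ref{l:ideal}, since $\ell/q\geq e^\lambda$.
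\end{proof}

The next lemma uses the difference equation to remove $f$ and $f^*$ from the picture.

\begin{lemma}\label{l:hahn}
For every $q\in\cS$ we have $\mu_q\lambda\leq\gamma_q(\mu+2\cdot1_\cS)+5\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:f}(3), the integer sequence $\cD P=\cD\eta$ is annihilated by $\chi\prod_{1<q'\in\cS}\Phi_{q'}^2$. If $q>1$, its coefficient of $\binom x{\mu_q+1}\zeta^x$ is $\zeta^{-1}(\zeta-1)^2\mu_q(\mu_q+1)a_\zeta$. By \eqref{eq:integral}, $q$ is cleared by
\[
 \alpha=\mu_q(\mu_q+1)(\zeta-1)^2\Phi_q'(\zeta)^2\pi_q\prod_{q'\in\cS\setminus\{q\}}\Phi_{q'}(\zeta)^2.
\]
We have $\log\Nm(\alpha)\leq\gamma_q(\mu+2\cdot1_\cS)+\log(8q^2\mu_q^2)$, and the last term is at most $2\lambda$. Now apply Lemma~\ref{l:basic}.

If $q=1$, let $b(P)$ be the coefficient of $\binom x{\mu_1-1}$ in $\cD P$. Since $\mu_1-1\leq h-2$, it is a fixed non-zero multiple of $a_1(P)$. By \eqref{eq:integral}, it lies in $\exp(-\gamma_1(\mu+2\cdot1_\cS))\Z$. Let $\Gamma$ be the filter with multiplicity $\mu_1-1$ at $1$ and $\nu_{q'}+2$ for $1<q'\leq K$. Then $\Gamma(\tau)\cD P$ is the constant $\Gamma_1b(P)$. Its value at a point of $J_1$ is a functional of $P$ which kills $f$ and has norm at most $n^2=e^{4\lambda}$. Density gives
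\[
 \tfrac12e^{(\mu_1-1)\lambda}\exp(-\gamma_1(\mu+2\cdot1_\cS))\leq e^{4\lambda}/t,
\]
as required.
\end{proof}

Let $C_0=\lceil8/\eps\rceil$, and let $U\geq1$ be the least real number such that
\[
 \mu_q\leq U/\varphi(q)+C_0\qquad\text{for all }q.
\]
Put $K_0=U\sqrt{\log k}$ and $\cQ=\{q\in\cS:q>K_0\}$. Call $q\in\cQ$ \emph{terminal} if no proper multiple of $q$ lies in $\cS$. On $\cQ$ we have $U/\varphi(q)=o(1)$, so \eqref{eq:gain} gives
\begin{equation}\label{eq:terminal}
 \gamma_q(\mu)=o(\lambda)\qquad\text{for terminal }q.
\end{equation}

\begin{lemma}\label{l:maximum}
Every element of $\cQ$ is a prime power, and $U\ll1+|\cQ|$. In particular $U\ll k/\sqrt{\log k}$ and $\mu_1=o(k)$.
\end{lemma}

\begin{proof}
Suppose that $\cQ$ contains a number which is not a prime power. The largest such $q$ is terminal, and $\zeta-1$ is a unit. Then \eqref{eq:clear1}, \eqref{eq:terminal} and Lemma~\ref{l:basic} give $\lambda/2\leq o(\lambda)$, a contradiction.

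If $U>1$, there is $q\in\cS$ with $\mu_q=U/\varphi(q)+C_0$. Put $\Sigma_q=\sum_{qd\in\cS}\Lambda(d)$. Lemma~\ref{l:hahn}, \eqref{eq:gain} and \eqref{eq:params} give
\[
 \frac{\eps U\lambda}{\varphi(q)}\leq(C_0+2)\Sigma_q-(C_0-6)\lambda.
\]
The terms with $qd\leq K_0$ contribute $O(K_0/q)$ to $\Sigma_q$. If $q=1$, the other terms contribute at most $|\cQ|\lambda$. If $q>1$, then in the other terms $q$ and $d$ are powers of the same prime. They contribute at most $\log K\leq(1-\eps)\lambda$, and $(C_0+2)(1-\eps)\leq C_0-6$. In either case,
\[
 U\ll K_0/\lambda+|\cQ|\leq U/\sqrt{\log k}+|\cQ|,
\]
so $U\ll|\cQ|$. Finally, $|\cQ|\ll K/\log K$ by Chebyshev's bound.
\end{proof}

\begin{lemma}\label{l:thetastar}
We have $\theta^*=0$ on $\tM$.
\end{lemma}

\begin{proof}
Let $\chi_0=\chi/(z-1)^{\mu_1}$ and $D=\chi_0(1)=e^{\gamma_1(\mu)}$. By \eqref{eq:gain} and Lemma~\ref{l:maximum}, $\log D=o(k\lambda)$. The sequence $\chi_0(\tau)P$ is an integer-valued polynomial. Its differences of orders $h$ and $h-1$ at $0$ are $2\theta D$ and $Dm(\theta^*-\theta)+2\theta\chi_0'(1)$. Hence $2D^2m\theta^*\in\Z$.

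Let $v$ lie in the span of $\tM$. The filter for $\nu$ with $\nu_1$ replaced by $h$ shows that $|\theta(v)|\leq E^{-h}\|v\|$. Applying the filter with $\nu_1$ replaced by $h-1$ to $v-\theta(v)f$, we get
\[
 |m\theta^*(v)|\leq2E^{1-h}(1+E^{-h}\|f\|)\|v\|\leq e^{-k\lambda/2}\|v\|.
\]
Here we used $\|f\|\leq n(en/h)^h$ and $en/(hE)\leq n^{4\eps}$. So the functional $e^{k\lambda/2}m\theta^*$ has norm at most $1$ and kills $f$. It maps $\tM$ into $\delta\Z$ with $\delta>1$, and therefore vanishes.
\end{proof}

We now have $P=\theta f+\eta$. Let $p^{\beta_p}$ be the largest power of $p$ dividing the denominator of some $\theta(P)$. If $b$ is the denominator of $\theta(P)$, then $b\eta$ is an integer sequence, and \eqref{eq:integral} applies to it. When $q$ is a power of $p$, the element $\zeta-1$ divides $p$. Combining this with \eqref{eq:clear1}, we find that $p^{\beta_p}\pi_q$ clears $q$. By Lemma~\ref{l:basic} and \eqref{eq:terminal},
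\begin{equation}\label{eq:beta-lower}
 (\mu_q-\tfrac12)\lambda\leq\beta_p\log p+o(\lambda)\qquad\text{if $q$ is a terminal power of $p$.}
\end{equation}

To bound $\beta_p$ from above, put $\mu_2'=\mu_2+1$ and $\mu_q'=\mu_q$ for $q\neq2$.

\begin{lemma}\label{l:beta}
Suppose that $\mu_1+i<k$. Then $\beta_p$ is at most the $p$-adic valuation of the coefficient of $u^i$ in $\prod_{a\geq1}\Phi_{p^a}(1+u)^{\mu'_{p^a}}$. In particular, for $c\geq0$,
\begin{equation}\label{eq:beta-upper}
 \mu_1+\sum_{1\leq a\leq c}\mu'_{p^a}\varphi(p^a)<k\qquad\Longrightarrow\qquad\beta_p\leq\sum_{a>c}\mu'_{p^a}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\chi(\tau)P=\theta\chi(\tau)(1+\tau^{-m})\binom xh$ is integer-valued. Writing $\tau=1+\Delta$, we see that the coefficients of $u^0,\dots,u^h$ in
\[
 \theta\chi(1+u)\bigl(1+(1+u)^{-m}\bigr)
\]
are integers. In $\Z_p[[u]]$, the factor $\Phi_q(1+u)$ is a unit unless $q$ is $1$ or a power of $p$. The last factor is a unit for odd $p$. For $p=2$ it is a unit times $\Phi_2(1+u)$, because $m$ is odd. Dividing by units preserves $p$-integrality of the first $h+1$ coefficients, and the first assertion follows.

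The polynomials $\Phi_{p^a}(1+u)$ are Eisenstein, of increasing degrees $\varphi(p^a)$. So the two sums in \eqref{eq:beta-upper} are the coordinates of a vertex of the Newton polygon of the product.
\end{proof}

\begin{lemma}\label{l:primes}
If a prime $p$ is terminal, then $p<k$, and $k-p<\mu_1$. Moreover $k-p\to\infty$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $p>K_0$, we have $\mu_p\leq C_0<p$, and $p$ is odd. Thus the coefficient of $u^{p-1}$ in $\Phi_p(1+u)^{\mu_p}$ has valuation $\mu_p-1$. If $\mu_1+p-1<k$, Lemma~\ref{l:beta} gives $\beta_p\leq\mu_p-1$, contrary to \eqref{eq:beta-lower}. Therefore $p>k-\mu_1=(1-o(1))k$.

As $p$ is terminal, $\pi_p$ is a unit times $(\zeta-1)^{\mu_1}$. By \eqref{eq:clear1},
\begin{equation}\label{eq:different}
 (\zeta-1)^k\Phi_p'(\zeta)^{\mu_p}A_p\subset\Z[\zeta].
\end{equation}
Lemma~\ref{l:basic} now gives $(\mu_p-\frac12)\lambda\leq k\log p/(p-1)\leq(1+o(1))\lambda$. So $\mu_p=1$, and $\beta_p\leq1$ by \eqref{eq:beta-upper} with $c=0$.

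We next show that $A_p$ has rank one. The elements $P$ for which $\theta(P)$ is $p$-integral give a subgroup $A'\subset A_p$ of index at most $p$. By the argument preceding \eqref{eq:beta-lower}, $\pi_p\Phi_p'(\zeta)A'\subset\Z[\zeta]$. Apply Lemma~\ref{l:ideal} to $A'$, and compare with \eqref{eq:detA}. Using \eqref{eq:terminal}, we obtain
\[
 p\geq\bigl(\tfrac17t\sqrt{\ell/p}\,e^{-o(\lambda)}\bigr)^{\rk A_p}\geq e^{\lambda\rk A_p/2}.
\]
Since $p<e^\lambda$, it follows that $A_p=\Z a$ for some $a\neq0$.

We now use the extra term in \eqref{eq:star}. As $\mu_p=1$, the innermost sum there equals $|I_p|\Gamma^{(p)}(\zeta)a_\zeta(v)$ for $v$ in the span of $\tM$, and $|\Gamma^{(p)}(\zeta)|\geq1/2$. Density gives
\[
 \frac{\ell^2\|a\|^2}{400p(1+|p-k|)}\leq t^{-2}.
\]
Since $\ell\geq p^2$, this implies
\begin{equation}\label{eq:a-small}
 \|a\|^2\ll t^{-2}(1+|p-k|)p^{-3}.
\end{equation}

Suppose that $p>k$, and consider the sequence $u(x)=\Tr(a\zeta^x)$. It has period $p$, mean zero, and $\sum_{x\bmod p}u(x)^2=p\|a\|^2$. By \eqref{eq:different}, both $\Delta^ku$ and $p\Delta u$ are integer sequences; for the second, note that $(\zeta-1)^k$ divides $p(\zeta-1)$. Hence $p(u-u(0))$ is an integer sequence which, modulo $p$, is a polynomial of degree less than $k$. If this polynomial is constant, then two values of $u$ differ by at least $1$. Otherwise it takes each value at most $k-1$ times in a period, so $|u(x)|\geq1/(2p)$ for at least $p-k+1$ residues $x$. In both cases $p\|a\|^2\geq(p-k+1)/(4p^2)$, which contradicts \eqref{eq:a-small}.

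So $p<k$. By \eqref{eq:different} and the inequality of arithmetic and geometric means,
\[
 \|a\|^2\geq(p-1)\Nm(a)^2\geq(p-1)p^{-2-2k/(p-1)}.
\]
If $k-p$ were bounded, the right-hand side would be $\gg p^{-3}$, again contradicting \eqref{eq:a-small}.
\end{proof}

\begin{lemma}\label{l:Qempty}
The set $\cQ$ is empty, and $U=O(1)$.
\end{lemma}

\begin{proof}
Every element of $\cQ$ is either a terminal prime or a power of a prime $p\leq\sqrt K$. By Lemma~\ref{l:primes} and the Brun--Titchmarsh inequality, the number of terminal primes is $O(U/\log2U)$. Lemma~\ref{l:maximum} thus gives $U\ll\sqrt K\log K+U/\log2U$, and so $U\leq k^{2/3}$.

Suppose that $q=p^a$ is terminal, with $a\geq2$. Let $c$ be the largest integer with $p^c\leq k/(4C_0)$; note that $c\geq1$. Then
\[
 \mu_1+\sum_{1\leq i\leq c}\mu'_{p^i}\varphi(p^i)\leq\mu_1+cU+(C_0+1)p^c<k.
\]
By \eqref{eq:beta-upper}, $\beta_p\leq\sum_{c<i\leq a}\mu_{p^i}$, and each term of this sum is at most $C_0$. If $a\leq c+1$, we get
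\[
 \beta_p\log p\leq\tfrac12\mu_q\log K\leq\tfrac12\mu_q(1-7\eps)\lambda.
\]
If $a\geq c+2$, then $p^{a-c-1}\leq4C_0\sqrt{\log k}$, so $\beta_p\log p\ll\log\log k$. Both alternatives contradict \eqref{eq:beta-lower}.

It follows that $\cQ$ consists of terminal primes. Now Lemma~\ref{l:maximum} gives $U\ll1+U/\log2U$, so $U=O(1)$ and $\mu_1=O(1)$. By Lemma~\ref{l:primes}, there are no terminal primes when $k$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nodense}]
By Lemma~\ref{l:Qempty}, all $\mu_q$ are bounded and $\cS\subset[1,O(\sqrt{\log k})]$. Hence $\deg\chi\ll\log k$, and \eqref{eq:beta-upper} with $c$ large gives $\beta_p=0$ for every $p$. So $\theta(P)\in\Z$, and $\eta$ is an integer sequence.

Suppose that $\cS$ is non-empty, and let $q=\max\cS$. If $q>1$, then $\pi_q$ clears $q$ by \eqref{eq:integral}. But \eqref{eq:gamma} gives $\gamma_q(\mu)\ll\log q=o(\lambda)$, contrary to Lemma~\ref{l:basic}.

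If $q=1$, put $j=\mu_1-1=O(1)$ and $g=\Delta^jf$. For $v$ in the span of $\tM$ we have $\Delta^jv=a_1(v)+\theta(v)g$, and $a_1$ takes integer values on $\tM$. Let $y=\lfloor\ell/10\rfloor$. By Lemma~\ref{l:f}(2), the ratio $r_x=g(x+y)/g(x)$ lies in $(0,1-y/(2n)]$ for $x\in J_1$. Also,
\[
 \Delta^jv(x+y)-r_x\Delta^jv(x)=(1-r_x)a_1(v).
\]
Summing the squares over $x\in J_1$ gives $|a_1(v)|\ll n\ell^{-3/2}\|v\|=o(\|v\|)$. So $a_1$ vanishes on $\tM$ by density, a contradiction.

Hence $\cS$ is empty, and every $P\in\tM$ agrees on $J$ with $\theta(P)f$, where $\theta(P)\in\Z$. We now return to the original vectors on $[1,\ell]$. Suppose that $P(x)\neq\theta(P)f(x)$ for some $P$ and $x$. Choose $x$ as close to $J$ as possible, and let $x'$ be its neighbour in the direction of $J$. The functional
\[
 v\mapsto v(x)-v(x')f(x)/f(x')
\]
kills $f$, and has norm at most $3$ by Lemma~\ref{l:f}(2). It maps $\tM$ onto a non-zero subgroup of $\Z$, which contradicts density since $t>3$. Thus $\tM=\Z f$ and $M=\{0\}$.
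\end{proof}

\section{Concluding remarks and open problems}\label{s:further}

For every even $k$, Theorem~\ref{t:main} gives
\[
 (\log4-o(1))k\leq\log e(k)\leq\log N_0(k)\leq(1+o(1))k\log k.
\]
We have not determined where in this range the truth lies for each individual $k$. The obstruction in Section~\ref{s:lower} depends on a prime close to $k$, and it seems plausible that $N_0(k)$ is much smaller for some $k$.

\begin{problem}
Is $\log N_0(k)=o(k\log k)$ along some sequence of even $k$?
\end{problem}

An affirmative answer would require trees with $k^{1+o(1)}$ vertices. Our method stops at $k^{2+o(1)}$, since the recurrence supplied by \eqref{eq:rank} may have order comparable to $k^2$ and must fit inside the tree.

When $k+1$ is prime, we have shown that $k/\log k\ll N_0(k)^{1/k}\leq k^{1+o(1)}$. The congruence obstruction suggests that the lower bound is the truth.

\begin{problem}
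Is $N_0(k)^{1/k}\ll k/\log k$ for all even $k$?
\end{problem}

\end{document}
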